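# A short proof of the Fisher–Wright limit for the voter model on rewiring random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avena, Baldasso, Hazra, den Hollander and Quattropani proved that the opinion density of the voter model on a randomly rewiring $d$-regular graph converges to a Fisher–Wright diffusion whose constant is a continued fraction. We derive this theorem from one generator computation, using an explicit bounded function that counts disagreements along non-backtracking paths. The proof needs no duality, coupling, meeting-time estimate or mixing estimate. Their meeting-time theorem becomes a corollary. We also prove convergence of the consensus time, which they left open.

## 1. Introduction

### The model

Fix $d\ge2$ and $\nu>0$, and let $N=dn$ be even. The set of *stubs* is $S=[n]\times\mathbb Z_d$. For $a=(x,j)\in S$ write $v(a)=x$ and $a+z=(x,j+z)$. A *graph* $G$ is a perfect matching of $S$, and $Ga$ is the partner of $a$. Let $\mu$ be the uniform law on graphs.

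For $b\notin\{a,Ga\}$, the *switch* $G\to G^{ab}$ replaces the edges $\{a,Ga\},\{b,Gb\}$ by $\{a,b\},\{Ga,Gb\}$. For $b\in\{a,Ga\}$ put $G^{ab}=G$.

The Markov chain $(G_t,\eta_t)$, with opinions $\eta_t\in\{0,1\}^n$, has generator $L=L^{\rm vot}+L^{\rm rew}$, corresponding to two kinds of move.

* **Voting.** Each vertex, at rate 1, picks one of its stubs $a$ uniformly and copies the opinion of $v(Ga)$.
* **Rewiring.** Each stub $a$, at rate $\nu/4$, picks a uniform stub $b\neq a$, and $G$ becomes $G^{ab}$.

Four ordered pairs $(a,b)$ give the same switch, so *each switch occurs at rate $\nu/(N-1)$*. These rates are symmetric, so $\mu$ is reversible for $(G_t)$.

Put
$$O=\frac1n\sum_x\eta(x),\qquad H=2O(1-O),$$
and let $D$ be the fraction of edges whose endpoints disagree. For a function $f$ of the state, $f(t)$ means $f(G_t,\eta_t)$. Constants $C$ depend only on $d$ and $\nu$.

Let $\beta=\sqrt{d-1}$, $\rho=2\beta/d$ and $c_k=(2+\nu k)/\rho$. Define
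$$\Delta_k=\cfrac1{c_k-\cfrac1{c_{k+1}-\cfrac1{c_{k+2}-\cdots}}}\quad(k\ge1),\qquad \vartheta=1-\frac{\Delta_1}{\beta}.$$
Since $\rho\le1$, the map $y\mapsto1/(c_k-y)$ is increasing from $[0,1]$ into $(0,1/(1+\nu k)]$. Hence the truncated fractions increase to limits, which satisfy
$$\Delta_k^{-1}+\Delta_{k+1}=c_k,\qquad 0<\Delta_k\le\frac1{\nu k}.\tag{1}$$
The number $\vartheta$ is the constant $\vartheta_{d,\nu}$ of [1].

**Theorem 1.** *Let $G_0\sim\mu$. Let $\eta_0$ be arbitrary, possibly depending on $G_0$, with $O(0)\to u\in[0,1]$ in probability as $n\to\infty$. Then, for every $T$, the process $(O(ns))_{s\in[0,T]}$ converges in law, in the Skorokhod $J_1$ topology, to the solution of*
$$dB_s=\sqrt{2\vartheta B_s(1-B_s)}\,dW_s,\qquad B_0=u,\tag{2}$$
*where $W$ is a standard Brownian motion. Moreover, for all $n$ and $t\ge 0$,*
$$\mathbb E\Big|\int_0^t\big(D(s)-\vartheta H(s)\big)\,ds\Big|\le C\Big(1+\sqrt t+\frac tn\Big).\tag{3}$$

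### Previous results

On static graphs, Fisher–Wright limits were proved by Cox [5] for tori and by Chen, Choi and Cox [4] under general mixing conditions. Oliveira [8] obtained corresponding limits for consensus times. On static random regular graphs with $d\ge3$, the constant is $(d-2)/(d-1)$; see [3].

For the rewiring model, the convergence in Theorem 1 is the main result of Avena, Baldasso, Hazra, den Hollander and Quattropani [1, Theorem 2.5]. They assume $d\ge3$ and i.i.d. Bernoulli$(u)$ opinions independent of $G_0$. Theirs is the only earlier proof I know. It has three stages:

1. an analysis of two auxiliary models of random walks on trees that break and merge;
2. a coupling of these models with an exploration of the dynamic graph, which gives the law of the meeting time of two walks;
3. an adaptation of [4], using duality and a mixing-time bound.

### What is new

The main contribution is the proof in Section 2. It replaces all three stages by an explicit bounded function $F$ satisfying
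$$LF=\vartheta H-D+(\text{an error of mean size }O(1/n)).$$
Beyond elementary martingale theory, it uses only Aldous's tightness criterion and uniqueness in law for (2).

The proof also covers $d=2$ and general initial opinions. For $t$ proportional to $n$, it bounds the integral in (3) by $O(\sqrt n)$, where [1, Theorem 2.11] gives $o(n)$. Section 3, which is not needed for Theorem 1, treats the consensus time and the meeting time.

Several ingredients are known. Removing a fast variable by a corrector such as $F$ is the classical perturbed test function method [9]. The reduction of the diffusion limit to a comparison of $\int D$ with $\int H$ follows [4]. The weights $w_k$ below and identity (7) appear, in another normalisation and for another purpose, in the proof of [1, Lemma 4.3]. No result of [1] or [4] is used.

## 2. Proof of Theorem 1

We study the probability $D_k$ that the ends of a random non-backtracking path of length $k$ disagree. A vote at an end has the effect of shortening or lengthening the path by one step. A switch at one of its $k$ edges sends its far end to a uniform vertex. So the drifts of the $D_k$ nearly form a closed linear system, with source term $H$.

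### 2.1. Paths

Fix $k\ge1$. A *route* is a tuple $\omega=(a_1,z_1,\dots,z_{k-1})$ consisting of a stub $a_1$ and *turns* $z_i\in\mathbb Z_d\setminus\{0\}$. In a graph $G$ it traces the path
$$b_i=Ga_i,\qquad a_{i+1}=b_i+z_i,$$
with edges $e_i=\{a_i,b_i\}$ and vertices $x_0=v(a_1)$ and $x_i=v(b_i)$ for $1\le i\le k$.

Choose $\omega$ uniformly. Its path is then uniform among the non-backtracking paths of length $k$ in $G$, so its law is invariant under reversal.

Define also a *twin* path $a_i',b_i',e_i',x_i'$, using the same turns and an independent uniform starting stub $a_1'$. We write $\mathbf P$ and $\mathbf E$ for probability and expectation over $(\omega,a_1')$, with $G$ and $\eta$ fixed. Given $\omega$, the map $a_1'\mapsto b_i'$ is a composition of permutations of $S$. Therefore
$$\text{each }b_i'\text{ is uniform on }S\text{ and independent of }\omega.\tag{4}$$

Let $A$ be the event that the $2k+2$ vertices $x_0,\dots,x_k,x_0',\dots,x_k'$ are distinct, and put $\varepsilon_k(G)=\mathbf P(A^c)$. Note that $\varepsilon_k\ge\mathbf P(x_0=x_0')=1/n$.

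**Lemma 2.** *If $G\sim\mu$, then $\mathbb E\,\varepsilon_k(G)\le6k^2/n$.*

*Proof.* Fix the turns. Reveal the $2k+2$ vertices in order, exposing edges of $G$ only when they are crossed. Suppose the first $j$ vertices are distinct. The next vertex is either $v(a_1')$ or the vertex of the partner of a stub not yet matched. In both cases it is the vertex of a stub chosen uniformly from a subset of $S$ that contains all $d(n-j)$ stubs of unseen vertices. So it is a repeat with probability at most $j/n$. Finally, $\sum_{j=1}^{2k+1}j\le6k^2$. ∎

### 2.2. The generator computation

Write $\chi(x,y)=\mathbf 1\{\eta(x)\ne\eta(y)\}$ and define
$$f_\omega(G,\eta)=\chi(x_0,x_k),\qquad D_k=\mathbf E f_\omega,\qquad D_0=0.$$
Then $0\le D_k\le1$ and $D_1=D$. Put $p=2(d-1)/d$ and $q=2/d$.

**Lemma 3.** *For every state $(G,\eta)$ and every $k\geq1$,*
$$LD_k=qD_{k-1}+pD_{k+1}-2D_k+\nu k\,(H-D_k)+R_k,$$
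*where $|R_k|\le(2+3\nu k)\,\varepsilon_k(G)$.*

*Proof.* The law of $\omega$ does not depend on the state, so $LD_k=\mathbf E[Lf_\omega]$.

*Voting.* If $x_0\ne x_k$, then
$$L^{\rm vot}f_\omega=\frac1d\sum_{a:\,v(a)=x_0}\chi(v(Ga),x_k)+\frac1d\sum_{b:\,v(b)=x_k}\chi(x_0,v(Gb))-2\chi(x_0,x_k).$$
If $x_0=x_k$, the left side is $0$ and the right side lies in $[0,2]$. So the means of the two sides differ by at most $2\varepsilon_k$.

In the second sum, the choice $b=b_k$ steps back to $x_{k-1}$. The other $d-1$ choices give all the non-backtracking extensions of the path. The second term therefore has mean $\frac1dD_{k-1}+\frac{d-1}dD_{k+1}$. By reversal, so does the first. Hence
$$\big|L^{\rm vot}D_k-(qD_{k-1}+pD_{k+1}-2D_k)\big|\le2\varepsilon_k.$$

*Rewiring.* A switch can change $f_\omega$ only if it removes some $e_i$. The switches that remove $e_i$ are the $G^{a_ib}$ with $b\notin e_i$, each listed once. Let $m_i(b)\ge1$ be the number of indices $j\le k$ for which $e_j$ contains $a_i$ or $b$. The switch $G^{a_ib}$ appears in exactly $m_i(b)$ of these $k$ lists. Thus
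$$L^{\rm rew}f_\omega=\frac{\nu}{N-1}\sum_{i=1}^k\sum_{b\in S}Z_i(b),\qquad Z_i(b)=\frac{f_\omega(G^{a_ib},\eta)-f_\omega(G,\eta)}{m_i(b)}\in[-1,1],$$
where the terms with $b\in e_i$ vanish. By (4),
$$L^{\rm rew}D_k=\frac{\nu N}{N-1}\sum_{i=1}^k\mathbf E\,Z_i(b_i').\tag{5}$$

On $A$ we have $m_i(b_i')=1$, and the switch $G^{a_ib_i'}$ keeps every edge of the two paths except $e_i$ and $e_i'$. In the new graph, the route $\omega$ follows the original path up to $a_i$ and crosses to $b_i'$. It then follows the twin, which has the same turns, and ends at $x_k'$. So
$$Z_i(b_i')=\chi(x_0,x_k')-\chi(x_0,x_k)\quad\text{on }A.$$
By (4), $x_0$ and $x_k'$ are independent uniform vertices. The right side therefore has unconditional mean $H-D_k$. Both sides lie in $[-1,1]$, so
$$|\mathbf E\,Z_i(b_i')-(H-D_k)|\le2\varepsilon_k.$$
Replacing $N/(N-1)$ by $1$ in (5) costs at most $\nu k/(N-1)\le\nu k\varepsilon_k$. Hence
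$$|L^{\rm rew}D_k-\nu k(H-D_k)|\le3\nu k\,\varepsilon_k.$$
Adding the voting and rewiring estimates proves the lemma. ∎

### 2.3. The corrector

We now combine the $D_k$ so that all terms with $k\ge2$ cancel in the drift. Set
$$w_0=\frac1p,\qquad w_k=\frac1p\,\beta^k\Delta_1\cdots\Delta_k,\qquad F=\sum_{k\ge1}w_kD_k.$$
By (1), $0<w_k\le(\beta/\nu)^k/k!$. So all the series below converge absolutely, and $0\le F\le C$.

Since $p=\rho\beta$ and $q=\rho/\beta$, the recursion in (1) says that
$$pw_{k-1}+qw_{k+1}=(2+\nu k)\,w_k\qquad(k\ge1).\tag{6}$$
Summing over $k\geq1$ and using $p+q=2$ gives
$$\nu\sum_{k\ge1}kw_k=pw_0-qw_1=1-\frac{\Delta_1}\beta=\vartheta.\tag{7}$$
In particular, $\vartheta>0$.

Multiply the identity of Lemma 3 by $w_k$ and sum over $k\ge1$. By (6), the coefficient of $D_k$ is $0$ for $k\ge2$, and the coefficient of $D_1$ is $-pw_0=-1$. By (7), the coefficient of $H$ is $\vartheta$. Therefore
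$$\boxed{\,LF=\vartheta H-D+R\,},\qquad |R|\le r(G):=\sum_{k\ge1}(2+3\nu k)\,w_k\,\varepsilon_k(G).\tag{8}$$
We have $r\le C$. Since $G_s\sim\mu$ for every $s$, Lemma 2 gives $\mathbb E\,r(G_s)\le C/n$.

Consider the martingale $M_t=F(t)-F(0)-\int_0^tLF(s)\,ds$. Both $F$ and $LF$ are bounded uniformly in $n$. So the increments of $M$ over intervals of length at most 1 are bounded by $C$, and orthogonality of increments gives $\mathbb EM_t^2\le C(1+t)$. By (8),
$$\int_0^t\big(D(s)-\vartheta H(s)\big)\,ds=F(0)-F(t)+M_t+\int_0^tR(s)\,ds.$$
Taking absolute values and expectations proves (3).

### 2.4. Passing to the limit

This step is standard. There are $ND/2$ discordant edges, and each endpoint copies along such an edge at rate $1/d$. So $O$ jumps by $+1/n$ and by $-1/n$, each at rate $nD/2$:
$$L\phi(O)=\frac{nD}2\Big[\phi\big(O+\tfrac1n\big)+\phi\big(O-\tfrac1n\big)-2\phi(O)\Big].\tag{9}$$
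Put $X^n_s=O(ns)$. Taking $\phi(x)=x$ and $\phi(x)=x^2$ shows that
$$X^n_t\qquad\text{and}\qquad (X^n_t)^2-\int_0^tD(ns)\,ds\tag{10}$$
are martingales.

Since $D\le1$, we have $\mathbb E(X^n_{\zeta+\delta}-X^n_\zeta)^2\le\delta$ for every bounded stopping time $\zeta$ and every $\delta>0$. For $[0,1]$-valued processes, this implies $J_1$-tightness on $[0,\infty)$ by Aldous's criterion [2]. Any subsequential limit $X$ starts at $u$. It is continuous, because the jumps of $X^n$ have size $1/n$.

By (3), for each fixed $t$,
$$\mathbb E\Big|\int_0^tD(ns)\,ds-2\vartheta\int_0^tX^n_s(1-X^n_s)\,ds\Big|=O(n^{-1/2}).$$
The martingales (10) are uniformly bounded on compact time intervals, so the martingale property passes to the limit. Thus
$$X_t\qquad\text{and}\qquad X_t^2-2\vartheta\int_0^tX_s(1-X_s)\,ds$$
are continuous martingales, and $X$ is a weak solution of (2). The coefficient in (2) is Hölder continuous with exponent $1/2$, so the solution is unique in law by the Yamada–Watanabe theorem (see [7, §§5.2–5.4] for both facts). Hence $X^n\Rightarrow B$. Since $B$ is continuous, the convergence also holds on every $[0,T]$. This proves Theorem 1. ∎

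## 3. Consensus and meeting times

Let $\tau$ be the first time at which all opinions agree, and let $\sigma$ be the time at which $B$ hits $\{0,1\}$. Put $h(x)=-x\log x-(1-x)\log(1-x)$.

Let $\tau_{\rm meet}$ be the first meeting time of two rate-1 simple random walks on $(G_t)$, with $G_0\sim\mu$. The walks start from independent uniform vertices and are independent given the graph process.

**Theorem 4.**

*(a) Under the assumptions of Theorem 1, $\tau/n\to\sigma$ in law and with all moments. In particular, $\mathbb E\tau/n\to h(u)/\vartheta$.*

*(b) For every $s\ge0$, $\mathbb P(\tau_{\rm meet}>ns)\to e^{-2\vartheta s}$. Moreover, $\mathbb E\tau_{\rm meet}/n\to1/(2\vartheta)$.*

Part (b) is [1, Theorem 2.4]. Convergence of the consensus time and its mean was conjectured in [1, Remark 2.6]. The limiting mean is written there as $2h(u)/\vartheta$; part (a) shows that the factor 2 should be omitted.

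The only additional estimate we need says that the process does not linger near consensus.

**Lemma 5.** *From every deterministic initial state, $\mathbb E\tau\le(1+6/\nu)\,n\,h(O(0))$.*

*Proof.* Put $Q=D/H$, with $Q=0$ at consensus, so that $D=QH$ in every state. Each discordant edge has one endpoint of each opinion. Hence $D\le2\min(O,1-O)\le2H$, and $0\le Q\le2$.

Fix a state that is not a consensus. Each stub $a$ acquires each new partner $b$ at rate $\nu/(N-1)$, so
$$L^{\rm rew}D=\frac{\nu}{N(N-1)}\sum_{a\ne b}\big[\chi(v(a),v(b))-\chi(v(a),v(Ga))\big]=\nu\Big(\frac N{N-1}H-D\Big).$$
Rewiring does not change $H$, so $L^{\rm rew}Q\ge\nu-\nu Q$.

Opinions flip at total rate $nD$, and a flip changes each of $D$ and $H$ by at most $2/n$. With tildes denoting the values after the flip,
$$H\,|\tilde Q-Q|=|\tilde D-D-\tilde Q(\tilde H-H)|\le6/n.$$
So $|L^{\rm vot}Q|\le6Q$, and $LQ\ge\nu-(6+\nu)Q$.

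The function $h''(x)=-1/(x(1-x))$ is concave, so $h(x+\delta)+h(x-\delta)-2h(x)\le\delta^2h''(x)$. By (9), $Lh(O)\le-Q/n$. Therefore
$$V=(6+\nu)\,n\,h(O)-Q$$
satisfies $LV\le-\nu$ away from consensus and vanishes at consensus. Optional stopping gives $\nu\,\mathbb E(\tau\wedge t)\le V(0)-\mathbb EV(\tau\wedge t)$. As $V$ is bounded, $\tau$ is almost surely finite. Letting $t\to\infty$ gives $\nu\,\mathbb E\tau\le V(0)\le(6+\nu)\,n\,h(O(0))$. ∎

*Proof of Theorem 4.* (a) Since $\{\tau>ns\}=\{0<X^n_s<1\}$, Theorem 1 gives
$$\liminf_n\mathbb P(\tau>ns)\ge\mathbb P(\sigma>s).$$
For $\delta>0$, the Markov property at time $ns$, Lemma 5 and Markov's inequality give
$$\mathbb P\big(\tau>n(s+\delta)\big)\le\mathbb E\Big[1\wedge\frac{Ch(X^n_s)}\delta\Big]\longrightarrow\mathbb E\Big[1\wedge\frac{Ch(B_s)}\delta\Big]\le\mathbb P(\sigma>s).$$
These two bounds show that $\tau/n\Rightarrow\sigma$.

By Lemma 5, there is a $C$ such that $\mathbb P(\tau>Cn)\le1/2$ from every state. Iterating,
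$$\mathbb P(\tau>jCn)\le2^{-j}\qquad(j\ge1).\tag{11}$$
So all moments converge.

Finally, $\vartheta x(1-x)h''(x)=-\vartheta$. For $0<\delta<\min(u,1-u)$, Itô's formula then shows that the exit time of $B$ from $(\delta,1-\delta)$ has mean $(h(u)-h(\delta))/\vartheta$. Letting $\delta\downarrow0$ gives $\mathbb E\sigma=h(u)/\vartheta$. This formula is trivial for $u\in\{0,1\}$.

(b) Take i.i.d. Bernoulli$(1/2)$ opinions, independent of $G_0$. We use the usual voter duality. Trace the opinions of two independent uniform vertices backwards from time $t$. Until they meet, the two lineages are independent random walks on the time-reversed graph process, which by reversibility has the law of the forward process. The two opinions agree if the lineages have met, and otherwise they disagree with probability $1/2$. Hence
$$\mathbb P(\tau_{\rm meet}>t)=2\,\mathbb EH(t).$$
By Theorem 1 and Itô's formula,
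$$\mathbb P(\tau_{\rm meet}>ns)\to4\,\mathbb E[B_s(1-B_s)]=e^{-2\vartheta s}.$$
Also $2\,\mathbb EH(t)\le\mathbb P(\tau>t)$, so (11) and dominated convergence give convergence of the mean. ∎

**Remark (arbitrary initial graphs).** In Theorem 1, the assumption $G_0\sim\mu$ was used only to bound $\mathbb E\,r(G_t)$. Diaconis and Holmes [6] proved that, uniformly in the initial matching, $O(N\log N)$ uniformly random switches suffice to come within $o(1)$ of $\mu$ in total variation. Switches occur at total rate of order $n$, and $r\le C$. So, from any initial graph, $\sup_{t\ge\sqrt n}\mathbb E\,r(G_t)\to0$. The left side of (3) is then $o(n)$ at $t=ns$, which is all that §2.4 needs. The convergence in Theorem 1 and Theorem 4(a) therefore holds for arbitrary initial graphs.
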